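\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}_0}
\newcommand{\D}{\mathcal{D}}

\title{Null limit laws for the likelihood-ratio statistic\\ in two-component mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mixture model $(1-\theta)F_0+\theta F_1$ with specified components, two null limit laws are known for the likelihood-ratio statistic at $\theta=0$, given that it is positive. One is $\chi_1^2$, which applies when the density ratio has finite variance. The other is the law $G$ found by Battey, McCullagh and Xiang for density ratios in the Cauchy domain of attraction. We show that these are the two ends of an explicit family $G_\alpha$, with one member for each stable index $1\le\alpha\le2$. The moment generating function of $G_\alpha$ is given by a zero of Kummer's function. All moments converge, and every $G_\alpha$ has mean one. Conversely, the conditional limit is $G$ only in the Cauchy domain, and the unconditional and conditional distributions both converge only if the density ratio is attracted to a stable law. In the Cauchy case we also obtain the first correction to $G$. For Gauss--Cauchy and Gauss--Laplace mixtures it has exact order $(\log n)^{-1}$ and $(\log n)^{-1/2}$ respectively, and no Bartlett adjustment removes it.

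\bigskip
\noindent\emph{Some key words:} Bartlett adjustment; boundary parameter; confluent hypergeometric function; domain of attraction; Kendall's identity; likelihood-ratio statistic; regular variation.
\end{abstract}

\section{Introduction}

Let $F_0\neq F_1$ be probability distributions with the same null sets, and let $h=dF_1/dF_0$. The model
\[
F_\theta=(1-\theta)F_0+\theta F_1,\qquad 0\le\theta\le1,
\]
describes a population in which a fraction $\theta$ of the units carry a signal. We are concerned with the test of $\theta=0$, so $X_1,X_2,\ldots$ are independent with distribution $F_0$ throughout.

The variables $Z_i=h(X_i)-1$ exceed $-1$ and have mean zero. The log likelihood and the likelihood-ratio statistic are
\[
l_n(\theta)=\sum_{i=1}^n\log(1+\theta Z_i),\qquad \Lambda_n=2W_n,\qquad W_n=\max_{0\le\theta\le1}l_n(\theta).
\]
Since $l_n$ is concave, $\Lambda_n$ is positive exactly when the score $S_n=Z_1+\cdots+Z_n$ is positive. Write $p_n=\PP(\Lambda_n>0)$. By the \emph{conditional distribution} we mean that of $\Lambda_n$ given $\Lambda_n>0$.

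If $Z$ has finite variance, then $p_n\to1/2$ and the conditional limit is $\chi_1^2$. \citet{BMX} observed that, for Gaussian $F_0$ and heavy-tailed $F_1$, the variable $Z$ is usually attracted to the skew Cauchy law. Then $p_n\to0$, and their main result, Theorem~7.2, identifies the conditional limit as the distribution $G$ with quantile function
\begin{equation}\label{eqG}
G^{-1}(u)=-2u-2\log(1-u).
\end{equation}
Three questions follow from that theorem. What are the limit laws between $G$ and $\chi_1^2$? For which mixtures does a limit exist? How accurate is $G$ as an approximation? These are the subject of this paper.

\section{Preliminary insights and outline of results}

We write $x_+=\max(x,0)$, $x_-=(-x)_+$ and $x\wedge y=\min(x,y)$, and for $t>0$
\[
\bar F(t)=\PP(Z>t),\qquad m(t)=E(Z-t)_+,\qquad V(t)=E(Z^2\wedge t^2).
\]
Let $\D_\alpha$ denote the domain of attraction of index $\alpha$. Because $Z$ is integrable and bounded below, only $1\le\alpha\le2$ can occur. For $\alpha<2$, $Z\in\D_\alpha$ means that $\bar F$ is regularly varying with index $-\alpha$, while $Z\in\D_2$ means that $V$ is slowly varying \citep[\S XVII.5]{Feller}. Karamata's theorems and the monotone density theorem are used as in \citet[Chapter~1]{BGT}.

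For $\alpha=2$ the log likelihood is locally quadratic. For $\alpha=1$ it is, given $\Lambda_n>0$, approximately one logarithmic term plus a linear one. In between, infinitely many order statistics contribute to the limit, and neither approximation is available. We therefore do not solve the likelihood equation. A unimodal function that decays to zero has maximum equal to its total descent, so $Ee^{sW_n}$ is essentially an integral over $\theta$ of $sE\{e^{sl_n(\theta)}l_n'(\theta)_-\}$. In the limit, this integral can be evaluated by Kendall's identity for first-passage times. The result, for $1<\alpha\le2$ and $0<s<1$, is
\begin{equation}\label{eqMain}
\lim_{n\to\infty}Ee^{s\Lambda_n/2}=\frac{s}{\alpha\,r_\alpha(s)},
\end{equation}
where $r_\alpha(s)$ is the positive zero of the Kummer function
\begin{equation}\label{eqKummer}
r\mapsto M(-\alpha,-s,-r)=\sum_{k\ge0}\frac{(-\alpha)_k}{(-s)_k}\frac{(-r)^k}{k!},\qquad (a)_k=a(a+1)\cdots(a+k-1).
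\end{equation}

Theorem~\ref{thmLimit} gives the conditional limit $G_\alpha$ in a form valid for all $1\le\alpha\le2$, with $G_1=G$ and $G_2=\chi_1^2$. Each intermediate law occurs for a Gaussian signal in Gaussian noise (Example~\ref{exGauss}). Theorem~\ref{thmConverse} shows that the domain-of-attraction conditions are necessary. Theorem~\ref{thmRate} gives the error in $G$, which has exact order $p_n$ under a second-order condition on the tail.

\section{Existing literature}

The finite-variance limit belongs to the boundary theory of \citet{Chernoff} and \citet{SelfLiang}. The closest earlier work is \citet{BMX}, to whom the law $G$ and its explanation by a single large observation are due. Their theorem is stated for the Cauchy domain, and is derived for tails in which $1/\{t\bar F(t)\}$ has the asymptotic form $(\beta_0\log t)^{\delta+1}\exp\{(\beta_1\log t)^\gamma\}$. For $1<\alpha<2$ they give $\lim p_n=1-1/\alpha$, but no distribution for $\Lambda_n$. They leave the rate of convergence to $G$ open, reporting simulations that point to a faster rate than their argument would suggest, especially after Bartlett correction.

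The first-order behaviour of $\PP(S_n>0)$ throughout $\D_1$ is due to \citet{Berger}; see also \citet{KR} for the one-big-jump principle in that domain. We claim no novelty for weak convergence at $\alpha=1$. It is derived here from bounds that hold beyond $\D_1$, which the converse requires. The link between convergence of $\PP(S_n>0)$ and stable attraction for one-sided walks goes back to \citet{Emery} and \citet{Doney}, and Lemma~\ref{lemSpitzer} is a version of it.

At a specified sequence of alternatives, the log likelihood ratio of a sparse mixture has infinitely divisible limits \citep{Ingster,DJ}. Those results do not give the law of the maximum over $\theta$. For the maximum, \citet{Ming} and \citet{ZD} have recently proved the finite-sample bound $\PP(\Lambda_n\ge x)\le e^{-x/2}$. It implies $Ee^{sW_n}\le(1-s)^{-1}$, whereas our converse rests on a bound of order $(1-s)^{-1/2}$.

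The Rao statistic with observed information is a self-normalized sum. Its limit laws were found by \citet{LMRS}, with converses by \citet{GGM} and \citet{CG}. Theorems~\ref{thmLimit} and~\ref{thmConverse} are counterparts for the likelihood-ratio statistic, obtained by different methods. The use of expected variation to control a maximum is familiar from \citet{Davies}; concavity makes it exact here.

\section{Bounds valid for every mixture}

\subsection{Rescaling}

Given a scale $T\ge1$, write $z_i=Z_i/T$, $z=Z/T$, and $\lambda_n(u)=l_n(u/T)$ for $0\le u\le T$. Let $\omega(v)=v^2\wedge|v|$. We make repeated use of
\begin{equation}\label{eqLog}
uz_i-u^2z_i^2\le\log(1+uz_i)\le uz_i,
\end{equation}
where the lower bound holds for $u\le T/2$.

Let $k\le n$ and $0<\delta\le1\le K$. If $S_k>\delta T$ and $\sum_{i\le n}z_i^2\le K$, then $u=\delta/(2K)$ in \eqref{eqLog} gives $W_k\ge\delta^2/(4K)$. Also
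$\PP(\sum_{i\le n} z_i^2>K)\le nE\{(z^2/K)\wedge1\}\le K^{-1/2}nE\omega(z)$. Hence
\begin{equation}\label{eqSmall}
\PP\{0<W_k<\delta^2/(4K)\}\le\PP(0<S_k\le\delta T)+K^{-1/2}nE\omega(z).
\end{equation}

\subsection{Exponential moments}

\begin{lemma}\label{lemHalf}
For every $n$ and $0<s<1$,
\[
E\sup_{\theta\le1/2}e^{sl_n(\theta)}\le1+2\sqrt{\pi/(1-s)}.
\]
\end{lemma}

\begin{proof}
By concavity, the supremum equals $1+s\int_0^{1/2}e^{sl_n}(l_n')_+\,d\theta$. The function $\varphi(\theta)=E(1+\theta Z)^s$ is strictly concave, with $\varphi(0)=1$ and $\varphi'(0)=0$. Fix $0<\theta\le1/2$, so that $1/2\le\varphi(\theta)<1$. Under the tilted measure with density $e^{sl_n(\theta)}/\varphi(\theta)^n$, the summands $Z_i/(1+\theta Z_i)$ of $l_n'(\theta)$ are independent. They have mean $\varphi'/(s\varphi)\le0$ and second moment $|\varphi''|/\{s(1-s)\varphi\}$.

For $0<t\le\theta$ we have $1+tZ\le2(1+\theta Z)$, so $|\varphi''(t)|\ge|\varphi''(\theta)|/4$. Two integrations give $1-\varphi(\theta)\ge\theta^2|\varphi''(\theta)|/8$. With $k(\theta)=n\{1-\varphi(\theta)\}$, the tilted variance of $l_n'(\theta)$ is therefore at most $16k/\{s(1-s)\theta^2\}$.

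For a variable with non-positive mean, the expected positive part is at most half the standard deviation. Further, $\varphi^n\le e^{-k}$, and $1/\theta\le k'/k$ by convexity of $k$. Thus
\[
s\int_0^{1/2}E\{e^{sl_n}(l_n')_+\}\,d\theta\le2\Bigl(\frac s{1-s}\Bigr)^{1/2}\int_0^{1/2}e^{-k}k^{-1/2}k'\,d\theta\le2\Bigl(\frac\pi{1-s}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemUI}
Let $0<s<1$, $T\ge2$ and $nE\omega(z)\ge c>0$. Then
$E\sup_{0\le u\le T}(1+u)e^{s\lambda_n(u)}$ is bounded by a constant depending only on $s$ and $c$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemHalf} covers $u\le1$. Choose $a>1$ with $as<1$. For $a^j\le u\le a^{j+1}\wedge T$, concavity gives $\lambda_n(u)\le ua^{-j}\lambda_n(a^j)$, so that
\[
e^{s\lambda_n(u)}\le e^{s\lambda_n(a^j)}+e^{as\lambda_n(a^j)}.
\]
For $\sigma\in\{s,as\}$, the function $1+\sigma v-(1+v)^\sigma$ is convex, vanishes at zero, and is at least a positive multiple of $\omega(v)$ on $[-1,\infty)$. Hence $Ee^{\sigma\lambda_n(a^j)}\le\exp(-c'a^j)$, where $c'>0$ depends only on $s$ and $c$. The range $u\ge1$ contributes at most $2\sum_{j\ge0}(1+a^{j+1})\exp(-c'a^j)$.
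\end{proof}

\section{Null limit distribution of the likelihood-ratio statistic}

\subsection{The limit family}

\begin{theorem}\label{thmLimit}
Let $Z\in\D_\alpha$ with $1\le\alpha\le2$, and put $\rho=1-1/\alpha$. Then $p_n\to\rho$, and the conditional distribution converges, weakly and with all moments, to a law $G_\alpha$ on $(0,\infty)$ that depends only on $\alpha$. For $0<s<1$, the function \eqref{eqKummer} has a unique positive zero $r=r_\alpha(s)$, and $E(e^{s\Lambda_n/2}\mid\Lambda_n>0)$ converges to
\begin{equation}\label{eqC}
C_\alpha(s):=\int e^{sx/2}\,dG_\alpha(x)=1+\alpha\sum_{k\ge2}\frac{r^{k-1}}{k!\,(1-s)_{k-1}}\prod_{j=2}^{k-1}(\alpha-j).
\end{equation}
\end{theorem}

\begin{remark}
In terms of the series in \eqref{eqC}, the equation $M(-\alpha,-s,-r)=0$ reads
\begin{equation}\label{eqRoot}
s/(\alpha r)=1-\rho+\rho\,C_\alpha(s).
\end{equation}
So \eqref{eqC} and \eqref{eqMain} are equivalent for $\alpha>1$. At $\alpha=2$ the equation is quadratic, with $r=\sqrt{1-s}-(1-s)$ and $C_2(s)=(1-s)^{-1/2}$, so $G_2=\chi_1^2$. At $\alpha=1$ it gives $r=s$, and $G_1=G$ is verified in \S\ref{secCauchy}. The function \eqref{eqKummer} is jointly continuous in $(\alpha,r)$ and changes sign at its zero. Hence $G_\alpha$ varies continuously from $G$ to $\chi_1^2$.
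\end{remark}

\begin{remark}
Iteration between \eqref{eqC} and \eqref{eqRoot} gives
\[
C_\alpha(s)=1+\frac s2+\frac{5-\rho}{12}s^2+\frac{56-25\rho+6\rho^2}{144}s^3+O(s^4).
\]
The first three cumulants of $G_\alpha$ are therefore
\[
1,\qquad (7-2\rho)/3,\qquad (32-19\rho+6\rho^2)/3.
\]
In particular, the Bartlett factor $E(\Lambda_n\mid\Lambda_n>0)$ tends to one in every domain of attraction, whether or not the Fisher information is finite.
\end{remark}

\subsection{Limits with $1<\alpha\le2$}

For $\alpha<2$, choose $T=T_n$ with $n\bar F(T)\to1$. Then $n\PP(z>v)\to v^{-\alpha}$ for $v>0$, and Karamata's theorem gives
\[
nE(z^2;|z|\le v)\to\frac{\alpha v^{2-\alpha}}{2-\alpha},\qquad nE(|z|;|z|>v)\to\frac{\alpha v^{1-\alpha}}{\alpha-1}.
\]
For $\alpha=2$, choose $T$ with $nV(T)/T^2\to1$; the last two limits are then one and zero. In both cases $nE\omega(z)$ has a finite positive limit. Moreover, $S_n/T$ converges to a zero-mean, maximally skew stable law \citep[\S XVII.5]{Feller}. That law is continuous and gives mass $\rho$ to the positive half-line \citep[\S2.6]{Zolotarev}, so $p_n\to\rho$.

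Let $g$ be smooth on $(-1,\infty)$, with $g(0)=g'(0)=0$ and $g(v)=O(v)$ at infinity. Separating small, moderate and large values of $z$ gives, for each $u>0$,
\begin{equation}\label{eqI}
nEg(uz)\to u^\alpha I(g),\qquad
I(g)=\begin{cases}\alpha\int_0^\infty g(v)v^{-\alpha-1}\,dv&\alpha<2,\\ g''(0)/2&\alpha=2.\end{cases}
\end{equation}
Fix $0<s<1$, and for real $r$ define
\[
g_r(v)=(1+v)^se^{-rv/(1+v)}-1-(s-r)v,\qquad\Psi(r)=I(g_r).
\]

\begin{lemma}\label{lemPsi}
We have $\Psi(0)<0$ and $\Psi(r)=\Psi(0)M(-\alpha,-s,-r)$, and $\Psi$ increases strictly to infinity on $[0,\infty)$. There is a L\'evy process $\xi$ without positive jumps for which $\log Ee^{r\xi_t}=t\{\Psi(r)-\Psi(0)\}$ for all real $r$.
\end{lemma}

\begin{proof}
For $\alpha=2$, $\Psi(r)=r^2/2+(1-s)r-s(1-s)/2$, and the assertions are immediate. For $\alpha<2$, write $y=v/(1+v)\in(0,1)$. Then
\begin{align*}
\Psi(r)-\Psi(0)={}&r\alpha\int_0^\infty\{1-(1+v)^{s-1}\}v^{-\alpha}\,dv\\
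&+\alpha\int_0^\infty(e^{-ry}-1+ry)(1+v)^sv^{-\alpha-1}\,dv.
\end{align*}
This is a L\'evy--Khintchine formula with jumps $-y$. It shows that $\Psi$ is entire and convex, with $\Psi'(0)>0$. For $k\ge2$, the beta integral gives
\[
\Psi^{(k)}(0)=(-1)^k\alpha\int_0^\infty v^{k-\alpha-1}(1+v)^{s-k}\,dv=(-1)^k\alpha\,\frac{\Gamma(k-\alpha)\Gamma(\alpha-s)}{\Gamma(k-s)}.
\]
Integration by parts gives $\Psi(0)=-(s/\alpha)\Psi'(0)$ and $(\alpha-1)\Psi'(0)=(1-s)\Psi''(0)$. Thus $\Psi^{(k+1)}(0)/\Psi^{(k)}(0)=-(k-\alpha)/(k-s)$ for every $k\ge0$, which is the recursion for the coefficients in \eqref{eqKummer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLimit} for $\alpha>1$]
Put $Y_n(u)=-u\lambda_n'(u)$. For $0<K\le T/2$, concavity gives
\begin{equation}\label{eqDescent}
e^{sW_n}=s\int_0^Ke^{s\lambda_n(u)}Y_n(u)_+\,\frac{du}u+\sup_{K\le u\le T}e^{s\lambda_n(u)}.
\end{equation}
Indeed, if the maximizer is at most $K$, the two terms are $e^{sW_n}-e^{s\lambda_n(K)}$ and $e^{s\lambda_n(K)}$; otherwise they are $0$ and $e^{sW_n}$. By Lemma~\ref{lemUI}, the last term has expectation $O(1/K)$, uniformly for large $n$.

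Since $Ez=0$, \eqref{eqI} gives, for each $u>0$ and real $r$,
\begin{equation}\label{eqJoint}
Ee^{s\lambda_n(u)+rY_n(u)}=\{1+Eg_r(uz)\}^n\to\exp\{u^\alpha\Psi(r)\}.
\end{equation}
Under the measure tilted by $e^{s\lambda_n(u)}$, the moment generating function of $Y_n(u)$ therefore converges to that of $\xi_{u^\alpha}$. Consequently
\[
E\{e^{s\lambda_n(u)}Y_n(u)_+\}\to e^{u^\alpha\Psi(0)}E(\xi_{u^\alpha})_+.
\]
For domination, fix $K$ and take $u\le K$ and $r\in\{0,\pm1\}$. Then $|g_r(uz)|$ is at most a constant times $u\,\omega(z)$, so the left side of \eqref{eqJoint} is $1+O(u)$ uniformly for large $n$. The inequality $Y^2\le e^Y+e^{-Y}-2$ gives $E(e^{s\lambda_n}Y_n^2)=O(u)$. As $Ee^{s\lambda_n}\le1$, the Cauchy--Schwarz inequality bounds the expected integrand in \eqref{eqDescent} by a constant times $u^{-1/2}$. Letting $n\to\infty$ and then $K\to\infty$, and substituting $t=u^\alpha$, we obtain
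\begin{equation}\label{eqPotential}
\lim_{n\to\infty}Ee^{sW_n}=\frac s\alpha\int_0^\infty e^{t\Psi(0)}E(\xi_t)_+\,\frac{dt}t.
\end{equation}

Let $\tau_x$ be the first-passage time of $\xi$ above $x>0$. We use two facts about L\'evy processes that have no positive jumps and are not decreasing \citep[Theorem~VII.1 and Corollary~VII.3]{Bertoin}. First, for $q>0$, $Ee^{-q\tau_x}=e^{-xr}$, where $r>0$ solves $\log Ee^{r\xi_1}=q$. Second, Kendall's identity states that
\[
t\,\mathbb P(\tau_x\in dt)\,dx=x\,\mathbb P(\xi_t\in dx)\,dt\qquad(t,x>0).
\]
For $q=-\Psi(0)$ the root is $r_\alpha(s)$, by Lemma~\ref{lemPsi}. The integral in \eqref{eqPotential} is thus $\int_0^\infty Ee^{-q\tau_x}\,dx=1/r_\alpha(s)$, which proves \eqref{eqMain}.

Since $p_n\to\rho>0$, the conditional moment generating functions converge on $(0,1)$ to the series \eqref{eqC}. The variables are non-negative, so this implies weak convergence and convergence of all moments. Finally, \eqref{eqSmall} with $k=n$, $\delta$ small and $K$ large shows that $G_\alpha$ has no atom at zero.
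\end{proof}

\subsection{Cauchy limits}\label{secCauchy}

In the two lemmas of this subsection we assume only that $m$ is slowly varying, as it is for $Z\in\D_1$. Define $T=T_n$ by $T=nm(T)$, and put
\[
\epsilon_n=n\bar F(T),\qquad q_n=nV(T)/T^2.
\]
Then $T_n\to\infty$ and $1\le T_{n+1}/T_n\le1+1/n$. Since $t\bar F(t)\le2\{m(t/2)-m(t)\}=o\{m(t)\}$, integration gives $V(t)=o\{tm(t)\}$, and so $q_n\to0$. For large $n$,
\begin{equation}\label{eqMoments}
nE(z\wedge1)=-1,\qquad nE(z\wedge1)^2=q_n,\qquad nE\omega(z)=1+q_n.
\end{equation}
For a vector $v$ with one or two non-negative components, define
\[
w(v)=\max_{u\ge0}\Bigl\{\sum_j\log(1+uv_j)-u\Bigr\}.
\]
For a scalar, $w(y)=\log y-1+1/y$ if $y\ge1$, and $w(y)=0$ otherwise. Thus \eqref{eqG} says that $1-G\{2w(y)\}=1/y$ for $y\ge1$.

\begin{lemma}\label{lemSandwich}
Let $T\ge8$, and let $v$ consist of one or two of the $z_i$, with non-negative values. Suppose that the remaining values have sum $-D\le-1/2$ and sum of squares $Q$, and put $D^*=D+4Q$. Then $w(v/D^*)\le W_n\le w(v/D)$.
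\end{lemma}

\begin{proof}
By \eqref{eqLog}, $\lambda_n(u)\le\sum_j\log(1+uv_j)-uD$ for all $u$, and $\lambda_n(u)\ge\sum_j\log(1+uv_j)-uD^*$ for $u\le4$. The last expression is maximized at a point $u\le2/D^*\le4$.
\end{proof}

\begin{lemma}\label{lemJump}
For fixed $0<\gamma\le1$,
\begin{equation}\label{eqFN}
\PP(W_n>0,\ \max z_i\le\gamma)=O(q_n^{1/\gamma}).
\end{equation}
For fixed $y\ge1$ and $0<\eta<1/2$,
\begin{equation}\label{eqJump}
\{1-o(1)\}\,n\bar F\{(1+\eta)yT\}\le\PP\{W_n>w(y)\}\le n\bar F\{(1-\eta)yT\}+O(q_n^2).
\end{equation}
\end{lemma}

\begin{proof}
The first part is the truncation argument of \citet{FN}. For $v\le\gamma$ and $t>0$ we have $e^{tv}\le1+tv+v^2e^{t\gamma}/\gamma^2$. By \eqref{eqMoments},
\[
\PP\Bigl\{\sum(z_i\wedge\gamma)>0\Bigr\}\le\exp(-t+q_ne^{t\gamma}/\gamma^2),
\]
and the choice $e^{t\gamma}=1/q_n$ gives \eqref{eqFN}.

Let $A_i$ be the event that the values other than $z_i$ satisfy $|D-1|\le\eta/2$ and $Q\le\eta/8$. It is independent of $z_i$. Some value exceeds one with probability at most $q_n$. Applying the inequalities of Chebyshev and Markov to the truncated values in \eqref{eqMoments} then gives $\PP(A_i^c)=O(q_n)$.

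The events $A_i\cap\{z_i>(1+\eta)y\}$ are disjoint, and each implies $W_n>w(y)$ by Lemma~\ref{lemSandwich}. This is the lower bound. For the upper bound, discard the event in \eqref{eqFN} with $\gamma=1/2$, and the events $A_i^c\cap\{z_i>1/2\}$. Their total probability is $O(q_n^2)$, because $n\PP(z>1/2)\le4q_n$. On what remains, $W_n>w(y)$ implies that $z_i>1/2$ and $A_i$ both hold for some $i$. Lemma~\ref{lemSandwich} then forces $z_i>(1-\eta)y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLimit} for $\alpha=1$]
Karamata's theorem gives $V(t)\sim2t^2\bar F(t)$, so $q_n\sim2\epsilon_n$. By \eqref{eqJump}, $\PP\{W_n>w(y)\}\sim\epsilon_n/y$ for every $y\ge1$. Hence $p_n\sim\epsilon_n\to0$, and the conditional limit is $G$.

For uniform integrability, it suffices to show that $E(e^{sW_n};W_n>0)=O(\epsilon_n)$ for every $0<s<1$. Choose $a>1$ with $as<1$, and put $\gamma=1-1/a$. By H\"older's inequality, Lemma~\ref{lemUI} and \eqref{eqFN}, the event $\max z_i\le\gamma$ contributes $O(q_n)$. Since $1+uz_i\le(1+u)(1+z_i)$ for $z_i>0$, its complement contributes at most
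\[
nE\{(1+z)^s;z>\gamma\}\;E\sup_{u\le T}(1+u)e^{sl_{n-1}(u/T)}.
\]
The first factor is $O(\epsilon_n)$ by Karamata's theorem, and the second is bounded by Lemma~\ref{lemUI}.

It remains to check \eqref{eqC}. With $e_j=(-s)^j/(1-s)_j$, expansion of the exponential gives
\[
\int_0^1\frac{e^{-su}\,du}{(1-u)^s}=\sum_{j\ge0}\frac{(-s)^j}{(1-s)_{j+1}}=\sum_{j\ge0}\frac{e_j-e_{j+1}}{j+1}=1-\sum_{j\ge1}\frac{e_j}{j(j+1)}.
\]
The left side is $\int e^{sx/2}dG(x)$, and the right side is \eqref{eqC} with $\alpha=1$ and $r=s$.
\end{proof}

\section{Necessity of the domain-of-attraction condition}

In this section nothing is assumed about the tail of $Z$. All weak limits are probability distributions on $[0,\infty)$.

\begin{theorem}\label{thmConverse}
\begin{enumerate}
\item[(a)] The conditional distribution converges to $G$ if and only if $Z\in\D_1$.
\item[(b)] $\Lambda_n$ has a weak limit other than the point mass at zero if and only if $Z\in\D_\alpha$ for some $1<\alpha\le2$.
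\item[(c)] The unconditional and conditional distributions both converge if and only if $Z\in\D_\alpha$ for some $1\le\alpha\le2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The only possible weak limits of $\Lambda_n$ are thus $\alpha^{-1}\delta_0+(1-\alpha^{-1})G_\alpha$ with $1\le\alpha\le2$. Chernoff's limit $(\delta_0+\chi_1^2)/2$ holds if and only if $Z\in\D_2$. The theorem does not decide whether the conditional distribution can converge to a law other than $G$ while $p_n$ oscillates.
\end{remark}

The proof uses three lemmas.

\begin{lemma}\label{lemCesaro}
If $\Lambda_n$ converges weakly to $\Lambda$, then $n^{-1}\sum_{k\le n}p_k\to\mathbb P(\Lambda>0)$.
\end{lemma}

\begin{proof}
Choose $T=T_n\to\infty$ with $nE\omega(z)=1$. Splitting the summands at $|z_i|=1$ gives $E|S_n/T|\le3$. Every subsequence therefore has a further subsequence along which $S_n/T$ converges to an infinitely divisible law. Along it, $S_{\lceil nt\rceil}/T$ converges weakly to $Y_t$ for every $t>0$, where $Y$ is the corresponding L\'evy process.

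The process $Y$ has no negative jumps, because $z_i>-1/T$. On $[-1,\infty)$, the function $e^{-v}-1+v$ lies between positive multiples of $\omega(v)$. So $Ee^{-2S_n/T}$ is bounded and $\liminf Ee^{-S_n/T}>1$, whence $Ee^{-Y_1}>1$.

It follows that $\mathbb P(Y_t=0)=0$ for almost every $t$. Indeed, if $Y$ has a Gaussian component or an infinite L\'evy measure, then $Y_t$ has no atoms \citep[Theorem~27.4]{Sato}. Otherwise $Y$ is a strictly negative drift plus a compound Poisson process, and the atoms of the latter lie in a fixed countable set.

Along the subsequence, \eqref{eqSmall} gives
\[
\limsup\frac1n\sum_{k\le n}\PP\{0<W_k<\delta^2/(4K)\}\le\int_0^1\mathbb P(0\le Y_t\le\delta)\,dt+K^{-1/2},
\]
which can be made arbitrarily small. The lemma follows because, by weak convergence, $\limsup\PP(W_k\ge\eta)\le\mathbb P(\Lambda>0)\le\liminf p_k$ for every $\eta>0$.
\end{proof}

\begin{lemma}\label{lemSpitzer}
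Suppose that $n^{-1}\sum_{k\le n}p_k\to\rho$. Then $\rho\le1/2$. If $\rho>0$, then $Z\in\D_\alpha$ with $\alpha=1/(1-\rho)$. If $\rho=0$, then $m$ is slowly varying.
\end{lemma}

\begin{proof}
The time $\tau=\min\{k\ge1:S_k\le0\}$ is finite almost surely. Sparre Andersen's formula \citep[\S XII.7]{Feller} states that, for $\eta>0$,
\[
R(\eta):=1-Ee^{-\eta\tau}=\exp\Bigl\{-\sum_{k\ge1}e^{-k\eta}(1-p_k)/k\Bigr\}.
\]
Ces\`aro convergence implies Abel convergence, so $\eta R'(\eta)/R(\eta)\to1-\rho$ as $\eta\downarrow0$. Thus $R$ is regularly varying at zero with index $1-\rho$.

For $t>0$, let $\psi(t)=\log Ee^{-tZ}>0$. The martingale $\exp\{-tS_k-k\psi(t)\}$ is bounded by $e^t$ up to time $\tau$. Optional stopping gives
\[
R\{\psi(t)\}=E\{(e^{-tS_\tau}-1)e^{-\tau\psi(t)}\}\sim tE|S_\tau|\qquad(t\downarrow0),
\]
where $0<E|S_\tau|\le1$. On the other hand,
\begin{equation}\label{eqTauber}
\frac{\psi(t)}{t^2}\sim\frac{E(e^{-tZ}-1+tZ)}{t^2}\sim\frac12E(Z_-^2)+\int_0^\infty e^{-tx}m(x)\,dx.
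\end{equation}
The right side is bounded away from zero, so $R(\eta)=O(\eta^{1/2})$ and $\rho\le1/2$. Inverting $R$ shows that $\psi$ is regularly varying at zero with index $\alpha=1/(1-\rho)$.

If $EZ^2<\infty$, then $\alpha=2$ and $Z\in\D_2$. Otherwise the integral dominates in \eqref{eqTauber}, and Karamata's Tauberian theorem shows that $U(x)=\int_0^xm$ is regularly varying with index $2-\alpha$. For $\alpha<2$, the monotone density theorem gives regular variation of $m$ with index $1-\alpha$. If also $\alpha>1$, a second application gives regular variation of $\bar F$ with index $-\alpha$. For $\alpha=2$, we have $xm(x)\le2\{U(x)-U(x/2)\}=o\{U(x)\}$. Since $V(x)=E(Z_-^2)+2U(x)-2xm(x)$ for $x\ge1$, it follows that $V$ is slowly varying.
\end{proof}

\begin{lemma}\label{lemRV}
If $m$ is slowly varying and the conditional distribution converges, then $Z\in\D_1$.
\end{lemma}

\begin{proof}
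Put $q(t)=V(t)/t^2$ and $\beta(t)=\bar F(t)/q(t)\le1$. For almost every $t>1$, $tV'(t)/V(t)=2\beta(t)$. If $\beta$ tended to zero, $V$ would be slowly varying, and $\bar F\le q$ would give $m(t)=O(t^{-1/2})$. So $\limsup\beta(t)>0$.

Take any $t_k\to\infty$ with $\liminf\beta(t_k)>0$. Since $q(vt)\le\max(1,v^{-2})q(t)$, Helly's theorem provides a subsequence along which $\bar F(vt_k)/q(t_k)\to H(v)$ at the continuity points of a right-continuous function $H$. This function is positive on $(0,1)$.

Let $v$ be a continuity point with $H(v)>0$. In the notation of \S\ref{secCauchy}, choose $n_k$ with $T_{n_k}\sim vt_k$. Then $q_{n_k}^2=o\{n_kq(t_k)\}$, and \eqref{eqJump} gives
\[
\PP\{W_{n_k}>w(y)\}/\{n_kq(t_k)\}\to H(vy)
\]
whenever $y\ge1$ and $vy$ is a continuity point. Let $P(y)$ be the mass assigned to $(2w(y),\infty)$ by the conditional limit. Dividing by the case $y=1$ gives $H(vy)=H(v)P(y)$ for all but countably many $y>1$. By monotonicity and right continuity, this extends to all $v>0$ and $y>1$.

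Hence $P$ is positive, monotone and multiplicative, and it tends to zero. So $P(y)=y^{-a}$, where $a>0$ does not depend on the sequence. We conclude that
\begin{equation}\label{eqLocalRV}
\bar F(vt_k)/\bar F(t_k)\to v^{-a},\quad\text{locally uniformly in }v>0,
\end{equation}
for every sequence $t_k\to\infty$ with $\liminf\beta(t_k)>0$. Fatou's lemma, applied to $1/\beta(t_k)\ge2\int_0^1v\bar F(vt_k)/\bar F(t_k)\,dv$, shows that $a<2$.

Fix $0<c<\min\{\limsup\beta(t),\,1-a/2\}$. As $t\to\infty$ through the set where $\beta(t)\ge c$, \eqref{eqLocalRV} gives
\[
\frac1{\beta(2t)}=\frac{V(t)+2\int_t^{2t}v\bar F(v)\,dv}{4t^2\bar F(2t)}=\frac{2^{a-2}}{\beta(t)}+\frac{1-2^{a-2}}{1-a/2}+o(1),
\]
which is eventually less than $1/c$. There is therefore a $t_0$ with $\beta(2^kt_0)\ge c$ for all $k$. Applying \eqref{eqLocalRV} to $t_k=2^kt_0$ shows that $\bar F$ is regularly varying with index $-a$. As $m$ is finite and slowly varying, $a=1$.
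\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConverse}]
Sufficiency is Theorem~\ref{thmLimit}. Necessity in (b) follows from Lemmas~\ref{lemCesaro} and~\ref{lemSpitzer}, and in (c) from these together with Lemma~\ref{lemRV}.

For (a), suppose that the conditional limit is $G$, and that $p_n\to\rho$ along a subsequence. Since $E\log(1+Z/2)<0$, the maximum of $l_n$ is attained in $[0,1/2]$ with probability tending to one. Fatou's lemma and Lemma~\ref{lemHalf} give
\[
\frac{\rho}{e(1-s)}\le\rho\int_0^1\frac{e^{-su}\,du}{(1-u)^s}\le1+2\Bigl(\frac\pi{1-s}\Bigr)^{1/2}.
\]
Letting $s\uparrow1$ forces $\rho=0$. Hence $p_n\to0$, and Lemmas~\ref{lemSpitzer} and~\ref{lemRV} give $Z\in\D_1$.
\end{proof}

\section{Rate of convergence for Cauchy limits}

\subsection{The first correction}

Let $Z\in\D_1$, and retain the notation of \S\ref{secCauchy}. The function $\epsilon(t)=t\bar F(t)/m(t)$ is slowly varying, and $\epsilon_n=\epsilon(T_n)$. We assume that, for some constant $b$,
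\begin{equation}\label{eqSO}
\frac{v\bar F(vt)}{\bar F(t)}=1-b\,\epsilon(t)\log v+o\{\epsilon(t)\}\qquad(t\to\infty),
\end{equation}
locally uniformly in $v>0$. Example~\ref{exHeavy} verifies this for the usual heavy-tailed mixtures.

For $x\ge0$, let $y=y(x)\ge1$ solve $w(y)=x$. The effect of a second large observation $v$ is described by the threshold $\zeta_x(v)=\inf\{t\ge0:w(t,v)>x\}$ and the integral
\begin{equation}\label{eqc}
c(x)=\int_0^\infty\Bigl[\frac1{\max\{v,\zeta_x(v)\}}-\frac{1+v\wedge1}y\Bigr]\frac{dv}{v^2}.
\end{equation}
Here $\zeta_x(v)\ge\zeta_0(v)=(1-v)_+$, so the maximum is at least $1/2$. The argument of Lemma~\ref{lemSandwich} gives
\begin{equation}\label{eqZeta}
y(1-v)\le\zeta_x(v)\le y(1-v+4v^2)\qquad(v\le1/2),
\end{equation}
so the integral converges. Splitting the range at $1/2$ and $1$ gives $c(0)=\log2+(1/2-\log2)-3/2=-1$.

\begin{theorem}\label{thmRate}
Let $Z\in\D_1$ have a continuous distribution satisfying \eqref{eqSO}. Then $p_n=\epsilon_n-\epsilon_n^2+o(\epsilon_n^2)$ and, locally uniformly in $x>0$,
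\[
\PP(\Lambda_n>2x\mid\Lambda_n>0)=1-G(2x)+p_n\,d(x)+o(p_n),
\]
where $d(x)=c(x)+(1-b\log y)/y$. The function $d$ is not identically zero.
\end{theorem}

\begin{proof}
Let either $x_n\to x>0$ or $x_n=x=0$, and write $y_n=y(x_n)$. Following \citet{AK}, we condition on all observations but the largest. For fixed $z_1,\ldots,z_{n-1}$, the statistic $W_n$ is non-decreasing in $z_n$. Let $\zeta$ be the infimum of the values $z_n\ge0$ for which $W_n>x_n$, and put $\Theta=\max(\zeta,z_1,\ldots,z_{n-1},1/3)$. By symmetry, continuity of the distribution, and \eqref{eqFN} with $\gamma=1/3$,
\[
\PP(W_n>x_n)=nE\bar F(T\Theta)+O(\epsilon_n^3).
\]

On the event $A_n$ in the proof of Lemma~\ref{lemJump}, $y_nD\le\Theta\le y_nD^*$. So $\Theta\to y$ in probability, and $\PP(\Theta>2y)=O(\epsilon_n)$. The difference $\bar F(Tv)/\bar F(T)-1/v$ tends to zero uniformly on $[2y,\infty)$, and is described by \eqref{eqSO} on $[1/3,2y]$. Therefore
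\begin{equation}\label{eqTheta}
\PP(W_n>x_n)=\epsilon_nE(1/\Theta)-\epsilon_n^2\,b\,y^{-1}\log y+o(\epsilon_n^2).
\end{equation}

Let $N=1+\sum_{i<n}(z_i\wedge1)$. Since $n\epsilon_n=T^2\bar F(T)/m(T)^2\to\infty$, \eqref{eqMoments} gives $EN=1/n=o(\epsilon_n)$ and $EN^2=O(\epsilon_n)$. Put
\[
\Xi=1/\Theta-(1+N)/y_n,\qquad\text{so that }|\Xi|\le4+|N|.
\]
We show that $E\Xi/\epsilon_n\to c(x)$. Fix $0<\delta<1/2$, and let $J$ count the indices $i<n$ with $z_i>\delta$.

Suppose first that $J=0$, so that $D=1-N$. If $|N|\le1/2$, Lemma~\ref{lemSandwich} gives $y_nD\le\Theta\le y_n(D+4Q)$. Hence $|\Xi|\le C(N^2+Q)$ for an absolute constant $C$, and such a bound is trivial if $|N|>1/2$. On this event, $N$ and $Q$ may be computed from the values $z_i\wedge\delta$. These satisfy
\[
nE(z\wedge\delta)^2\sim2\delta\epsilon_n,\qquad1+(n-1)E(z\wedge\delta)=O(\epsilon_n).
\]
Thus $\limsup E(|\Xi|;J=0)/\epsilon_n\le4C\delta$.

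Next, $\PP(J=1)\sim\epsilon_n/\delta$. Given $J=1$, the large value $v$ has limiting density $\delta/v^2$ on $(\delta,\infty)$. The other $n-2$ values are conditioned on an event of probability tending to one. For them, $D\to1$ and $Q\to0$ in probability, and $N=v\wedge1+1-D$ is bounded in mean square. Lemma~\ref{lemSandwich} gives
\[
D\,\zeta_{x_n}(v/D)\le\zeta\le D^*\zeta_{x_n}(v/D^*).
\]
The function $w(t,v)$ is continuous, and strictly increasing in $t$ where it is positive. So $\zeta_x(v)$ is jointly continuous for $x>0$, and $\zeta_0$ is also continuous. It follows that $E(\Xi;J=1)/\epsilon_n$ converges to the integral \eqref{eqc} restricted to $v>\delta$.

Finally, $\PP(J\ge2)=O(\epsilon_n^2)$, so $E(|\Xi|;J\ge2)=O(\epsilon_n^{3/2})$ by the Cauchy--Schwarz inequality. Letting $\delta\downarrow0$ proves the claim, and \eqref{eqTheta} becomes
\[
\PP(W_n>x_n)=\epsilon_n/y_n+\epsilon_n^2\{c(x)-b\,y^{-1}\log y\}+o(\epsilon_n^2).
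\]
The case $x=0$ is the expansion of $p_n$, and division gives the conditional expansion. Appendix~\ref{appEnds} shows that
\begin{equation}\label{eqEnds}
\frac{(y-1)\,d(x)}x\to\begin{cases}4-2\log2-2b&x\downarrow0,\\ 2/e-b&x\to\infty.\end{cases}
\end{equation}
These limits cannot both vanish, so $d$ is not identically zero.
\end{proof}

\subsection{Bartlett adjustment}

\begin{corollary}\label{corBartlett}
Under the conditions of Theorem~\ref{thmRate}, suppose that $b\neq4-2\log2-2/e\simeq1.878$. Then, for every sequence of constants $\kappa_n>0$,
\[
\liminf_{n\to\infty}\;p_n^{-1}\sup_x\bigl|\PP(\Lambda_n/\kappa_n\le x\mid\Lambda_n>0)-G(x)\bigr|>0.
\]
\end{corollary}

\begin{proof}
Suppose that the supremum is $o(p_n)$ along a subsequence. Along it $\kappa_n\to1$, and Theorem~\ref{thmRate} gives $1/y(\kappa_nx)-1/y(x)+p_nd(x)=o(p_n)$ for each $x>0$. The derivative of $1/y(x)$ is $-1/(y-1)$. Hence $(\kappa_n-1)/p_n\to(y-1)d(x)/x$, and this limit cannot depend on $x$. By \eqref{eqEnds}, $b$ must then have the excluded value.
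\end{proof}

\section{Examples}

In both examples, $F_0=N(0,1)$.

\begin{example}\label{exGauss}
Let $F_1=N(0,\sigma^2)$ with $\sigma^2>1$, corresponding to a Gaussian signal of variance $\sigma^2-1$. Mills's ratio gives
\[
\bar F(t)\sim\text{const}\times t^{-\sigma^2/(\sigma^2-1)}(\log t)^{-1/2}.
\]
For $\sigma^2\le2$, $Z\in\D_2$ and Chernoff's limit applies. Once the signal variance exceeds the noise variance, the conditional limit is $G_\alpha$ with $\alpha=\sigma^2/(\sigma^2-1)$, which ranges over all of $(1,2)$. Then $p_n\to\sigma^{-2}$, and the conditional mean and variance of $\Lambda_n$ tend to $1$ and $(7-2\sigma^{-2})/3$. \qed
\end{example}

\begin{example}\label{exHeavy}
Let $F_1$ have a positive, continuous, even density $f_1$, with upper tail $\bar F_1$. Suppose that $a(x)=-f_1'(x)/f_1(x)$ is continuous and non-negative for large $x$, with $a(x)=o(x)$. For large $t=h(x)-1$ we have $\bar F(t)=\PP(|X|>x)$ and $x^2\sim2\log t$. The Gaussian hazard is $x+1/x+O(x^{-3})$, so
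\begin{equation}\label{eqIndex}
-\frac{d\log\{t\bar F(t)\}}{d\log t}=\frac{x+1/x+O(x^{-3})}{x-a(x)}\Bigl\{1-\frac1{h(x)}\Bigr\}-1\sim\frac{a(x)+1/x}x.
\end{equation}
This tends to zero, so $Z\in\D_1$. Also $t\bar F(t)\sim2f_1(x)/x$ and $m(t)=2\bar F_1(x)-(t+1)\bar F(t)\sim2\bar F_1(x)$, so that $\epsilon(t)\sim f_1(x)/\{x\bar F_1(x)\}$. Integration of \eqref{eqIndex} gives \eqref{eqSO} with
\[
b=\lim_{x\to\infty}\{a(x)+1/x\}\,\bar F_1(x)/f_1(x),
\]
whenever this limit exists and is finite. Note also that $\log T_n\sim\log n$.

For Student's distribution on $\nu$ degrees of freedom, $b=1+2/\nu$ and $p_n\sim\nu/(2\log n)$. For the Laplace distribution, $b=1$ and $p_n\sim(2\log n)^{-1/2}$. These first-order rates for $p_n$ agree with \citet{BMX}. The two models in their simulations have $b=3$ and $b=1$. By Theorem~\ref{thmRate}, the correction to $G$ has exact order $(\log n)^{-1}$ in the first and $(\log n)^{-1/2}$ in the second. By Corollary~\ref{corBartlett}, Bartlett adjustment does not improve the order in either. \qed
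\end{example}

\appendix

\section{Derivation of equation \eqref{eqEnds}}\label{appEnds}

For small $x$, put $\sigma=y-1$, so that $x\sim\sigma^2/2$. Near the segment $t+v=1$, on the side $t+v\ge1$, the implicit function theorem gives $w(t,v)=(t+v-1)^2B(t,v)$, where $B$ is analytic and equals $1/\{2(t^2+v^2)\}$ on the segment. Take square roots in $w(t,v)=w(1+\sigma)$ and apply the theorem again. This shows that $\zeta_x(v)$ extends analytically in $(\sigma,v)$ to a neighbourhood of $\{0\}\times[0,2/3]$, with
\[
\zeta_x(v)=1-v+\sigma\{v^2+(1-v)^2\}^{1/2}+O(\sigma^2).
\]
By \eqref{eqZeta}, $1/\zeta_x(v)-(1+v)/y$ vanishes to second order at $v=0$, so its quotient by $v^2$ is also analytic. The maximum in \eqref{eqc} changes branch at $v=1/2+O(\sigma)$, and moving that point to $1/2$ alters the integral by $O(\sigma^2)$. We may therefore differentiate under the integral sign:
\[
\frac{dc}{d\sigma}\Big|_{\sigma=0}=\int_0^{1/2}\Bigl[1+v-\frac{\{v^2+(1-v)^2\}^{1/2}}{(1-v)^2}\Bigr]\frac{dv}{v^2}+\int_{1/2}^\infty\frac{1+v\wedge1}{v^2}\,dv.
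\]
The second integral is $3+\log2$. The substitution $u=v/(1-v)$ turns the first into
\[
-\int_0^1\Bigl\{\frac1{1+u}+\frac{1+u}{1+(1+u^2)^{1/2}}\Bigr\}\,du=-2\log2.
\]
Hence $c(x)=-1+(3-\log2)\sigma+o(\sigma)$ and $d(x)=(2-\log2-b)\sigma+o(\sigma)$, which gives the first limit.

For large $x$, \eqref{eqZeta} shows that the range $v\le1/2$ contributes $O(1)$ to $y\,c(x)$. For $t\ge v\ge1/2$, the inequalities $u^2\le(u+1/t)(u+1/v)\le(u+1/v)^2$ give
\[
4e^{-2}\,tv\le e^{w(t,v)}\le4e^{-2+1/v}\,tv.
\]
Since $e^x=ye^{-1+1/y}$, it follows that
\[
\frac y{\max\{v,\zeta_x(v)\}}=\min\Bigl\{\frac yv,\ \frac{4v}e\,e^{O(1/v+1/y)}\Bigr\}\qquad(v\ge1/2).
\]
Integration against $dv/v^2$, with the range split at $y^{1/2}$, gives $y\,c(x)=(2/e)\log y+O(1)$. As $x\sim\log y$, the second limit follows. \qed

\end{document}
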